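\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\newtheorem{openproblem}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A Power Saving in the Number of Additions\\ Needed to Compute 0-1 Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of additions and subtractions needed to compute a univariate polynomial of degree $n$ with coefficients in $\{0,1\}$, when multiplications are free. Since the 1970s the best upper bound has been $O(n/\log n)$, while the known lower bounds are about $\sqrt n$. We show that $O(n^{5/6}\log^{4/3}n)$ additions always suffice, with no divisions and no constant other than $1$. Over every field of positive characteristic we close the gap: the answer is $\Theta(\sqrt{n/\log n})$. In characteristic zero the exponent is left between $1/2$ and $5/6$.

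The starting point is that every 0-1 polynomial is a limit of polynomials that need only $O(\sqrt n)$ additions. We make this approximation exact by moving its error to higher degrees, where it is corrected later. Over the integers the main difficulty is to keep the accumulated error small. We do so using products of binomials that have many degrees of freedom and small coefficients.

The proofs use the positivity of the Fej\'er kernel, concentration over a net on a circle and, in positive characteristic, Weil's bound for character sums.
\end{abstract}

\section{Introduction}\label{sec:intro}

How many additions does it take to compute a polynomial of degree $n$ all of whose coefficients are $0$ or $1$? The \emph{additive complexity} of $f\in K[x]$ is the least number of addition and subtraction gates in an algebraic circuit that computes $f$ from $x$ and constants from the field $K$. Multiplications and divisions are not counted. Horner's rule uses $n$ additions, and for generic coefficients this is optimal (see \cite{Pan66}). The question is what happens for the simplest coefficients.

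Savage \cite{Sav74} showed that 0-1 polynomials can be computed with $O(n/\log n)$ operations. One tabulates all 0-1 polynomials of degree about $\frac12\log n$ and assembles $f$ from entries of the table. Lower bounds for specific polynomials and for 0-1 polynomials were developed by Strassen \cite{Str74}, Lipton \cite{Lip78} and Schnorr \cite{Sch78}, and, for additions, by Borodin and Cook \cite{BC76}. When all operations are counted, Van de Wiele \cite{VdW78} proved that Savage's bound is optimal over $\C$. When only nonscalar multiplications are counted, the $O(\sqrt n)$ algorithm of Paterson and Stockmeyer \cite{PS73} is optimal up to a logarithmic factor.

For additions a polynomial gap remained. Schnorr and Van de Wiele \cite{SV80} proved that some 0-1 polynomials need $\Omega(\sqrt n/\log n)$ additions over $\C$. Rivest and Van de Wiele \cite{RV79} proved the bound $\Omega(\sqrt{n/\log n})$ for division-free circuits with integer constants, and left open whether it can be raised towards $n/\log n$. We know of no improvement on Savage's upper bound in either model. We refer to \cite{BCS97} for background.

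The lower bounds stop at $\sqrt n$ because a circuit with $a$ additions is described by about $a^2$ exponents, and each of them might carry information about the coefficients. It is not clear that an actual circuit can use this capacity. In the limit it can. For bits $f_0,\ldots,f_{\ell-1}$ we have
\begin{equation}\label{eq:limit}
\frac1\eps\Big(\prod_{j<\ell}(1+\eps x^j)^{f_j}-1\Big)\;\longrightarrow\;\sum_{j<\ell}f_jx^j\qquad\text{as }\eps\to0 .
\end{equation}
Once the $\ell$ binomials $1+\eps x^j$ are available, a single subtraction approximates any block of $\ell$ coefficients. The usual way to make such an approximation exact is to interpolate in $\eps$. Here the degree in $\eps$ can be as large as $\ell-1$, so interpolation loses all that was gained. We show that a polynomial part of the gain can nevertheless be kept, and that in positive characteristic all of it can.

\subsection{Our results}

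Our main result is that $n^{1-o(1)}$ additions are never necessary.

\begin{theorem}[Power saving; special case of Theorem~\ref{thm:main}]\label{thm:intro-main}
Every 0-1 polynomial of degree at most $n$ can be computed from $x$ and $1$ by a division-free circuit with $O(n^{5/6}\log^{4/3}n)$ additions and subtractions.
\end{theorem}

The circuit computes $f$ in $\Z[x]$, so the bound holds over every commutative ring, and in the models of both \cite{SV80} and \cite{RV79}. The same bound holds for integer coefficients of up to $n^{1/3}$ bits, and we get $o(n)$ additions for coefficients of $o(\sqrt n)$ bits. The table method gives a saving only for coefficients of $o(\log n)$ bits.

In positive characteristic we determine the answer up to a constant factor.

\begin{theorem}[Tight bound in positive characteristic]\label{thm:intro-p}
Let $K$ be a field of characteristic $p>0$. The largest additive complexity over $K$ of a 0-1 polynomial of degree at most $n$ is $\Theta(\sqrt{n/\log n})$, with constants that depend only on $p$. The upper bound holds for all polynomials in $\F_p[x]$ and needs no division. The lower bound holds for almost all 0-1 polynomials.
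\end{theorem}

For comparison we record what happens when limits are allowed.

\begin{theorem}[Limits of circuits]\label{thm:intro-border}
Over $\C$, every 0-1 polynomial of degree at most $n$ is a limit of polynomials of additive complexity $O(\sqrt n)$. For almost all of them the approximating polynomials need $\Omega(\sqrt{n/\log n})$ additions.
\end{theorem}

Thus a lower bound method that also applies to limits cannot go beyond $\sqrt n$. The upper bound in Theorem~\ref{thm:intro-border} is immediate from \eqref{eq:limit} and may well be folklore. The lower bounds in the last two theorems follow the established method of \cite{Str74,Sch78,SV80,HSie80}. Our contribution is the upper bounds in Theorems~\ref{thm:intro-main} and~\ref{thm:intro-p}.

In characteristic zero our bounds do not meet, and the following remains open.

\begin{openproblem}
Does every 0-1 polynomial of degree $n$ have additive complexity $n^{1/2+o(1)}$ over $\C$?
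\end{openproblem}

\subsection{Sketch of proof}

We first let a power of $x$ play the role of $\eps$ in \eqref{eq:limit}. For $u_j\in\{0,1,-1\}$,
\[
\prod_{L\le j<2L}(1+u_jx^j)\equiv 1+\sum_{L\le j<2L}u_jx^j \pmod{x^{2L}} .
\]
So one product gives a block of $L$ coefficients exactly, followed by an unwanted tail of degree $O(L^2)$. Take $L$ of order $\sqrt n$ and sweep through $f$ from low to high degree, cancelling one block at a time and absorbing each tail into the part of $f$ that is still to be treated. Over $\F_2$ this already gives $O(\sqrt n)$ additions. To gain the further factor $\sqrt{\log n}$ we replace $x^L$ by an irreducible modulus, and use exponents of $\Omega(\log n)$ bits.

Over the integers the sweep is unstable. A block with $b$-bit coefficients takes $b$ products, one for each binary digit, and its tail is larger than the block itself. The coefficients can gain bits at every step, and after $\sqrt n$ steps the saving is gone.

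To make the sweep stable we allow $b$-bit coefficients from the start, and insist that every tail be negligible \emph{compared to $2^b$}. Consider the digit of weight $2^{b-i}$. We say that it has depth $i$. There are two ways to treat $s$ coefficients of this digit at once.

The first uses the room below the digit. We take the factors $1+u_jx^j/q$ for a large integer $q=\mathrm{poly}(n)$. The tail is then much smaller than the block. It has denominators as large as $q^s$, and the weight $2^{b-i}$ clears them provided that $s\log q\le b-i$. Ignoring logarithms, this allows $s\approx b$.

The second uses the room above the digit. The tail may be almost $2^i$ times larger than the block. A product of $s$ binomials can have coefficients of size $2^{\Omega(s)}$, but we construct products with $s$ free exponents whose coefficients are only about $2^{\sqrt s}$. This allows $s\approx i^2$. The construction follows work of Atkinson \cite{Atk61} and of Bourgain and Chang \cite{BC18} on a problem of Erd\H{o}s and Szekeres \cite{ES59}. It needs exponents with random signs, while the block is given to us. We supply the randomness by writing the block in a random signed binary expansion.

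Using the first method down to depth $\sqrt b$ and the second method below that depth, a block costs about
\[
\sqrt b\cdot\frac Lb+\sum_{\sqrt b<i\le b}\Big(1+\frac{L}{i^2}\Big)\;\approx\;b+\frac{L}{\sqrt b}
\]
products. For $L\approx\sqrt n$ and $b\approx n^{1/3}$ this is about $n^{1/3}$, and there are $O(\sqrt n)$ blocks.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and defines terms and lifts. Section~\ref{sec:closure} treats limits of circuits and proves the lower bounds, and Section~\ref{sec:charp} completes the proof of Theorem~\ref{thm:intro-p}. These two sections are not needed for the main theorem. In Section~\ref{sec:flat} we construct products of binomials with small coefficients, and in Section~\ref{sec:lift} we use them to treat a single block. The sweep is carried out in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

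The following conventions hold throughout.
\begin{itemize}
\item $n$ is a bound on the degree of the polynomial to be computed.
\item $\log$ is the logarithm to base $2$, and $\ln$ is the natural logarithm.
\item $\lambda=\lceil\log(2n)\rceil$ and $q=2^{3\lambda}$, so that $q\ge(2n)^3$.
\item $\|f\|_1$ is the sum, and $\|f\|_\infty$ is the maximum, of the absolute values of the \emph{coefficients} of $f$.
\item An \emph{$s$-block} is a polynomial $\sum_{s\le j<2s}w_jx^j$ with integer coefficients.
\item An \emph{$s$-digit} is an $s$-block with coefficients in $\{0,1,-1\}$.
\item The word ``addition'' includes subtraction.
\end{itemize}

\subsection{Terms and lifts}

Our circuits over $\Z$ compute sums of products of the following kind.

\begin{definition}[Term]
A \emph{term of order $N$} is a polynomial $\pm2^ax^c\prod_iB_i$, where $a,c\ge0$ are integers and each $B_i$ is one of the binomials
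\[
1-x^j,\qquad q+x^j,\qquad q-x^j\qquad(1\le j\le N).
\]
The product may be empty, and factors may be repeated.
\end{definition}

\begin{lemma}\label{lem:terms}
A sum of $T$ terms of order $N$ can be computed from $x$ and $1$, without division, using at most $T+3N+2$ additions.
\end{lemma}

\begin{proof}
Compute $2$ and $-1$ with two additions, and the binomials with at most $3N$ more. Every term is now a product of available values.
\end{proof}

\begin{definition}[Lift]
A \emph{lift} of an $s$-block $w$ is a polynomial $S\in\Z[x]$, written as a sum of terms of order $4s$, such that
\[
S\equiv w\pmod{x^{2s}}\qquad\text{and}\qquad\deg S\le25s^2 .
\]
Its \emph{length} is the number of terms in the sum, and its \emph{excess} is $\|S-w\|_1$.
\end{definition}

A sum of lifts of $s$-blocks is a lift of their sum. Its length and its excess are at most the sums of the lengths and of the excesses. Multiplying a block and its lift by $2^a$, for $a\ge0$, keeps the length and multiplies the excess by $2^a$. We can also lift a long block by cutting it into arithmetic progressions.

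\begin{lemma}[Interleaving]\label{lem:interleave}
Let $L=ms$ and let $w$ be an $L$-block. Write $w=\sum_{0\le c<m}x^cw^{(c)}(x^m)$, where the $w^{(c)}$ are $s$-blocks. If each $w^{(c)}$ has a lift of length at most $T$ and excess at most $\eta$, then $w$ has a lift of length at most $mT$ and excess at most $m\eta$.
\end{lemma}

\begin{proof}
Let $S^{(c)}$ be the given lifts and put $S=\sum_cx^cS^{(c)}(x^m)$. Substituting $x^m$ turns terms of order $4s$ into terms of order $4L$, and multiples of $x^{2s}$ into multiples of $x^{2L}$. It does not change $\|\cdot\|_1$. Finally, $\deg S\le25ms^2+m-1\le25L^2$.
\end{proof}

\section{The closure of polynomials with few additions}\label{sec:closure}

Over $\C$, limits are taken uniformly on compact sets. For polynomials of bounded degree this is the same as coefficientwise convergence. We begin with the upper bound in Theorem~\ref{thm:intro-border}.

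\begin{lemma}\label{lem:border}
Every 0-1 polynomial $f$ of degree at most $n$ is a limit of polynomials of additive complexity at most $3\lceil\sqrt{n+1}\,\rceil$.
\end{lemma}

\begin{proof}
Let $\ell=\lceil\sqrt{n+1}\,\rceil$ and write $f=\sum_{0\le i,j<\ell}f_{ij}x^{i\ell+j}$. The expression
\[
\frac1\eps\sum_{i<\ell}x^{i\ell}\Big(\prod_{j<\ell}(1+\eps x^j)^{f_{ij}}-1\Big)
\]
uses fewer than $3\ell$ additions. It is a polynomial in $x$ and $\eps$ whose value at $\eps=0$ is $f$.
\end{proof}

The lower bounds rest on the following consequence of the B\'ezout inequality \cite{Hei83}, used in this way by Heintz and Sieveking \cite{HSie80} and by Heintz and Schnorr \cite{HSch80}.

\begin{fact}\label{fact:bezout}
Let $K$ be algebraically closed and let $\Phi:K^r\to K^N$ be a polynomial map of degree at most $\Delta$, where $\Delta\ge1$. The Zariski closure of the image of $\Phi$ contains at most $(2\Delta)^r$ points of $\{0,1\}^N$.
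\end{fact}

Indeed, the closure has dimension at most $r$ and degree at most $\Delta^r$. Cutting each component by the two hyperplanes on which a nonconstant coordinate equals $0$ or $1$ lowers its dimension and at most doubles its degree.

\begin{theorem}[Lower bound]\label{thm:lower}
For every field $K$ there is $\gamma>0$, depending only on the characteristic, such that for large $n$ at most $2^{n/2}$ nonzero 0-1 polynomials of degree at most $n$ have additive complexity at most $\gamma\sqrt{n/\log n}$. Over $\C$ the same is true for limits of polynomials of this additive complexity.
\end{theorem}

\begin{proof}
We may assume that $K$ is algebraically closed. Let $f\neq0$ have degree at most $n$ and be computed with $a\le n$ additions, where we pad the circuit if it has fewer. We may assume that no gate computes $0$. Let $u_0=x$, and let $u_1,\ldots,u_a\in K(x)$ be the results of the additions, in order. Every gate computes a constant times a Laurent monomial in the $u_i$ computed so far.

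Choose $\xi\in K$ that is neither a zero nor a pole of any $u_i$, and put $U_i(t)=u_i(\xi(1+t))/u_i(\xi)$. These are power series with constant term $1$. Hence, for some constants $c_1,\ldots,c_a,c$,
\[
U_0=1+t,\qquad U_i=c_iM_i+(1-c_i)M_i',\qquad f(\xi(1+t))=cM ,
\]
where $M_i,M_i'$ are Laurent monomials in $U_0,\ldots,U_{i-1}$ and $M$ is a Laurent monomial in $U_0,\ldots,U_a$. These monomials have $(a+1)^2$ exponents in total. With $\zeta=1/\xi$ we recover $f$ as
\begin{equation}\label{eq:param}
f(x)=c\sum_{m\le n}\big([t^m]M\big)\,(\zeta x-1)^m .
\end{equation}

Suppose that $K$ has characteristic zero. Regard the exponents, the $c_i$, $c$ and $\zeta$ as variables, using $U^e=\sum_l\binom el(U-1)^l$. There are at most $r=(a+2)^2$ variables. Call a series $\delta$-bounded if, for every $m$, its coefficient of $t^m$ has degree at most $\delta m$ in these variables. Products of $\delta$-bounded series are $\delta$-bounded. If $U$ is $\delta$-bounded with constant term $1$, then $U^e$ is $(\delta+1)$-bounded, since only $l\le m$ contributes to $t^m$. By induction $U_i$ is $2i$-bounded and $M$ is $(2a+1)$-bounded. So \eqref{eq:param} places $f$ in the image of one fixed polynomial map of degree at most $\Delta=(2a+3)n$ in $r$ variables.

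Suppose that $K$ has characteristic $p$, and let $n<p^k\le pn$. Then $U_i^{p^k}\equiv1\pmod{t^{n+1}}$, so in \eqref{eq:param} we may take all exponents in $\{0,\ldots,p^k-1\}$. Each of the at most $(pn)^r$ choices of exponents gives a polynomial map of degree at most $\Delta$ in the remaining variables.

In both cases Fact~\ref{fact:bezout} bounds the number of 0-1 polynomials by $2^{O(r\log n)}$. This is at most $2^{n/2}$ when $a=\lfloor\gamma\sqrt{n/\log n}\rfloor$, $\gamma$ is small and $n$ is large.

Finally, let $f_k\to f$ over $\C$, where the $f_k$ are nonzero polynomials of any degree, each computed with $a$ additions. One point $\xi$ is suitable for all these countably many circuits. The right-hand side of \eqref{eq:param} for $f_k$ is its Taylor polynomial of order $n$ at $\xi$, which converges to $f$. Thus $f$ lies in the closure of the image of the same map, and the count is unchanged.
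\end{proof}

Theorem~\ref{thm:intro-border} follows from Lemma~\ref{lem:border} and Theorem~\ref{thm:lower}.

\section{A tight bound in positive characteristic}\label{sec:charp}

In this section $p$ is a fixed prime, and implied constants may depend on it. For a monic $g\in\F_p[x]$, let $\Lambda(g)=\deg P$ if $g$ is a positive power of a monic irreducible $P$, and let $\Lambda(g)=0$ otherwise. The sum of $\Lambda(g)$ over all monic $g$ of degree $k$ is $p^k$.

\begin{theorem}[Weil's bound; see {\cite[Chapter 4]{Ros02}} or \cite{Wan97}]\label{thm:weil}
Let $Q\in\F_p[x]$ be irreducible of degree $L$, and let $\chi$ be a nontrivial character of $(\F_p[x]/Q)^*$. For $1\le k<L$,
\[
\Big|\sum_{g\text{ monic},\ \deg g=k}\Lambda(g)\chi(g)\Big|\le(L-1)\,p^{k/2}.
\]
\end{theorem}

Such bounds were used by Chung \cite{Chu89} and Wan \cite{Wan97} to write every element of a finite field as a short product of low-degree polynomials. We need the number of \emph{distinct} factors to be as small as counting allows, so we sample the factors at random.

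\begin{lemma}[A small factor base]\label{lem:base}
Let $n$ be large, let $L=\lceil\sqrt{n\log n}\,\rceil$, and let $Q\in\F_p[x]$ be irreducible of degree $L$. There are $F=O(\sqrt{n/\log n})$ polynomials $g_1,\ldots,g_F$ of degree $O(\log n)$ such that every nonzero residue modulo $Q$ is represented by a product $\prod_ig_i^{e_i}$, with $e_i\ge0$, of degree at most $n^{2/3}$.
\end{lemma}

\begin{proof}
Let $\Gamma=(\F_p[x]/Q)^*$ and $R=\lceil n^{1/10}\rceil$. Let $k$ be the least integer with $p^{k/2}\ge LR$, and let $F$ be the least integer with $(R/2)^F\ge4p^L$. Then $k=O(\log n)$ and $F=\Theta(L/\log n)$. Choose $g_1,\ldots,g_F$ independently among the monic polynomials of degree $k$, giving $g$ probability $\Lambda(g)/p^k$. By Theorem~\ref{thm:weil}, $|\E\,\chi(g_i)|\le1/R$ for every nontrivial character $\chi$ of $\Gamma$.

Put $\varphi_i(\chi)=\big|\frac1R\sum_{0\le e<R}\chi(g_i)^e\big|^2$. If $\chi$ has order $d$, then
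\[
\E\,\varphi_i(\chi)=\frac1{R^2}\sum_{0\le e,e'<R}\E\,\chi^{e-e'}(g_i)\le\frac{\lceil R/d\rceil}{R}+\frac1R .
\]
This is at most $2/R$ when $d\ge R$, and at most $3/4$ when $d\ge2$. As $\Gamma$ is cyclic, at most $R^2$ characters have order less than $R$. Therefore
\[
\E\sum_{\chi\ne1}\prod_{i=1}^F\varphi_i(\chi)\le p^L(2/R)^F+R^2(3/4)^F<1 .
\]
Fix $g_1,\ldots,g_F$ for which the sum is less than $1$.

Now let $Y=\prod_ig_i^{e_i+e_i'}$, where all $e_i,e_i'$ are independent and uniform in $\{0,\ldots,R-1\}$. Then $|\E\,\chi(Y)|=\prod_i\varphi_i(\chi)$. For every $y\in\Gamma$, Fourier inversion gives
\[
\Pr[Y\equiv y]\ge\frac1{|\Gamma|}\Big(1-\sum_{\chi\ne1}\prod_i\varphi_i(\chi)\Big)>0 .
\]
Moreover $\deg Y\le2RFk\le n^{2/3}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-p}]
The lower bound is Theorem~\ref{thm:lower}. For the upper bound, let $A(n)$ be the number of additions needed, without division, for the hardest polynomial in $\F_p[x]$ of degree at most $n$. Let $n$ be large, and take $L$, $Q$ and the $g_i$ as in Lemma~\ref{lem:base}.

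First tabulate all polynomials of degree less than $\lceil\frac1{10}\log_pn\rceil$, using one addition for each and $O(n^{1/10})$ in total. After that, any polynomial of degree $m$ costs $O(1+m/\log n)$ additions, as in \cite{Sav74}. So $Q$ and all the $g_i$ together cost $O(\sqrt{n/\log n})$ additions.

Let $f_0=f$. While $\deg f_j>n^{2/3}$, choose $P_j\equiv f_j\pmod Q$ that is either $0$ or a product as in Lemma~\ref{lem:base}, and put $f_{j+1}=(f_j-P_j)/Q$. The degree drops by $L$ at each step. So after $J\le n/L+1$ steps we have
\[
f=\sum_{j<J}Q^jP_j+Q^Jf_J,\qquad\deg f_J\le n^{2/3}.
\]
The products $Q^jP_j$ need no further additions. Hence $A(n)\le O(\sqrt{n/\log n})+A(n^{2/3})$. Applying this twice, and then using Horner's rule for degree $n^{4/9}$, gives $A(n)=O(\sqrt{n/\log n})$.
\end{proof}

\section{Products of binomials with small coefficients}\label{sec:flat}

We return to the integers. We will bound products $\prod_k(1-z^k)^{e_k}$ on a circle just inside the unit circle. The use of Fej\'er weights as exponents is due to Atkinson \cite{Atk61}, and random rounding of these weights appears in \cite{BC18}. We give full proofs of the versions that we need.

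\begin{lemma}[Fej\'er weights]\label{lem:fejer}
Let $\omega_k=2(1-k/N)$ for $1\le k<N$. If $|z|=\rho<1$, then
\[
\sum_{k<N}\omega_k\ln|1-z^k|\le2\ln\frac1{1-\rho}.
\]
\end{lemma}

\begin{proof}
The function $H(z)=1+\operatorname{Re}\sum_k\omega_kz^k$ is harmonic and $H(0)=1$. On the unit circle it is the Fej\'er kernel, so it is nonnegative on the unit disc. By Harnack's inequality, $H(z)\ge\frac{1-|z|}{1+|z|}\ge1-2|z|$. Expanding the logarithms gives
\[
\sum_k\omega_k\ln|1-z^k|=\sum_{m\ge1}\frac{1-H(z^m)}{m}\le2\sum_{m\ge1}\frac{\rho^m}{m}.\qedhere
\]
\end{proof}

\begin{lemma}[Random exponents]\label{lem:random}
Let $N\ge4$ and $\rho=1-N^{-2}$. Let $\xi_1,\ldots,\xi_{N-1}$ be independent random variables in $[-1,1]$ with mean zero. With probability at least $3/4$,
\[
\max_{|z|=\rho}\Big|\sum_{k<N}\xi_k\ln|1-z^k|\Big|\le9\sqrt N\,\ln^{3/2}N .
\]
\end{lemma}

\begin{proof}
On the circle we have $N^{-2}\le|1-z^k|\le2$, so each logarithm is at most $2\ln N$ in absolute value. For a fixed $z$, Hoeffding's inequality shows that the sum exceeds $\tau=8\sqrt N\ln^{3/2}N$ in absolute value with probability at most
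\[
2\exp\Big(-\frac{\tau^2}{8N\ln^2N}\Big)=2N^{-8}.
\]
So with probability at least $3/4$ this happens at none of $4N^4$ equally spaced points. Every point of the circle is within angle $N^{-4}$ of one of them. The derivative of $\ln|1-z^k|$ with respect to the angle is at most $k/|1-z^k|\le N^3$ in absolute value. Hence the sum is at most $\tau+1$ in absolute value on the whole circle.
\end{proof}

For the rest of the paper let
\[
h(s)=\big\lceil C\sqrt s\,\log^{3/2}(2s)\big\rceil ,
\]
where $C$ is an absolute constant that is large enough for the next lemma and for the inequality $2^{h(s)}>s$.

\begin{lemma}[A family of small products]\label{lem:flat}
For every $s\ge1$ there is a product $G=\prod_{1\le k<4s}(1-x^k)^{e_k}$ with the following properties. For an $s$-digit $u=\sum_ju_jx^j$, write
\[
G_u=G\cdot\prod_{s\le j<2s}(1-x^j)^{-u_j},
\]
so that $G_0=G$.
\begin{enumerate}
\item Every $G_u$ is a term of order $4s$ and degree at most $24s^2$, and $G_u\equiv G\cdot(1+u)\pmod{x^{2s}}$.
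\item The power series $1/G$ has integer coefficients. The absolute values of its first $s$ coefficients sum to at most $2^{h(s)}$.
\item $\|G\|_1\le2^{h(s)}$. Moreover, let $J\subseteq\{s,\ldots,2s-1\}$ be any set, and let $u$ have independent uniform signs on $J$ and zeros elsewhere. Then $\|G_u\|_1\le2^{h(s)}$ with probability at least $3/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=4s$ and $\rho=1-N^{-2}$. Round the weights $\omega_k$ independently to adjacent integers $e_k$, with $\E\,e_k=\omega_k$. By Lemma~\ref{lem:fejer}, and Lemma~\ref{lem:random} with $\xi_k=e_k-\omega_k$, some outcome satisfies
\begin{equation}\label{eq:G}
\max_{|z|=\rho}\ln|G(z)|\le4\ln N+9\sqrt N\ln^{3/2}N .
\end{equation}
Fix such an outcome. We have $0\le e_k\le2$ for all $k$, and $e_k\ge1$ for $k<2s$, since there $\omega_k>1$.

\emph{Item 1.} All exponents in $G_u$ lie between $0$ and $3$. So $G_u$ is a term, of degree at most $3N^2/2=24s^2$. For $j\ge s$ we have $(1-x^j)^{-u_j}\equiv1+u_jx^j\pmod{x^{2s}}$, and a product of two such monomials vanishes modulo $x^{2s}$.

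\emph{Item 2.} The coefficients of $1/G$ are nonnegative integers, and are bounded by those of $\prod_{k\ge1}(1-x^k)^{-2}$. For $t>0$,
\[
\sum_{k\ge1}-\ln(1-e^{-tk})=\sum_{m\ge1}\frac1{m(e^{tm}-1)}\le\frac{\pi^2}{6t}.
\]
Evaluating at $x=e^{-t}$ bounds the sum of the first $s$ coefficients by $\exp(ts+\pi^2/(3t))$. For $t=1/\sqrt s$ this is at most $e^{5\sqrt s}$.

\emph{Item 3.} Apply Lemma~\ref{lem:random} with $\xi_j=-u_j$ for $j\in J$ and $\xi_k=0$ otherwise. Together with \eqref{eq:G} it shows that, with probability at least $3/4$,
\[
\max_{|z|=\rho}\ln|G_u(z)|=O(\sqrt N\ln^{3/2}N).
\]
Since $\rho^{-24s^2}<5$, Cauchy's estimate gives $\|G_u\|_1\le25s^2\cdot5\cdot\max_{|z|=\rho}|G_u(z)|$, and this is at most $2^{h(s)}$. The bound for $G$ is the case $J=\emptyset$.
\end{proof}

\section{Lifts with small excess}\label{sec:lift}

We give two constructions of lifts and then combine them. The first applies to a digit that is multiplied by a large power of two. Its excess is smaller than the block.

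\begin{lemma}[Using the room below]\label{lem:below}
Let $s\le q$, let $u$ be an $s$-digit, and let $a\ge3\lambda s$ be an integer. Then $2^au$ has a lift of length $2$ and excess at most $2^as^2/q$.
\end{lemma}

\begin{proof}
Let $J$ be the set of exponents that occur in $u$, and put
\[
S=2^aq\Big(\prod_{j\in J}\Big(1+\frac{u_jx^j}{q}\Big)-1\Big)=2^aq^{1-|J|}\prod_{j\in J}(q+u_jx^j)-2^aq .
\]
As $q^{|J|}\le2^{3\lambda s}\le2^a$, this is a sum of two terms of order $4s$. Its degree is at most $2s^2$. When the first product is expanded, the part that is linear in the $u_j$ gives $2^au$. The remaining parts are divisible by $x^{2s}$, and their total norm is at most
\[
2^aq\sum_{m\ge2}\frac{(s/q)^m}{m!}\le\frac{2^as^2}{q}.\qedhere
\]
\end{proof}

The second construction applies to every block. Its excess may be larger than the block, but only by about $\sqrt s$ bits.

\begin{lemma}[Using the room above]\label{lem:above}
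Let $t\ge0$ be an integer, let $w$ be an $s$-block with $\|w\|_\infty\le2^t$, and let $h=h(s)$. Then $w$ has a lift of length at most $2t+4h$ and excess at most $2^{t+4h}$.
\end{lemma}

\begin{proof}
Take $G$ from Lemma~\ref{lem:flat}. Let $r_0$ be the part of the power series $w/G$ of degree less than $2s$. It is an $s$-block, $Gr_0\equiv w\pmod{x^{2s}}$, and by item 2 of that lemma
\[
\|r_0\|_1\le2^h\|w\|_1\le s\,2^{t+h}<2^{t+2h}.
\]

We construct a signed binary expansion of $r_0$. Given an $s$-block $r_i=\sum_jc_jx^j$, let $J$ be the set of $j$ for which $c_j$ is odd. Let $u$ have independent uniform signs on $J$ and zeros elsewhere. Then $r_i-u$ has even coefficients, and
\[
\|r_i-u\|_1=\|r_i\|_1-\sum_{j\in J}\operatorname{sign}(c_j)\,u_j .
\]
The last sum is symmetric about zero, so $\|r_i-u\|_1\le\|r_i\|_1$ with probability at least $1/2$. Also $\|G_u\|_1\le2^h$ with probability at least $3/4$. Choose a digit $u^{(i)}$ for which both events hold, and put $r_{i+1}=(r_i-u^{(i)})/2$.

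The norm at least halves at each step. So for $m=t+2h$ the integer polynomial $r_m$ is zero, and $r_0=\sum_{i<m}2^iu^{(i)}$. Let
\[
S=\sum_{i<m}2^i\,\big(G_{u^{(i)}}-G\big).
\]
This is a sum of $2m$ terms of order $4s$ and degree at most $24s^2$. By item 1 of Lemma~\ref{lem:flat}, $S\equiv Gr_0\equiv w\pmod{x^{2s}}$. Since $S-w$ is obtained from $S$ by deleting the monomials of degree less than $2s$,
\[
\|S-w\|_1\le\|S\|_1\le2^m\cdot2^{h+1}\le2^{t+4h}.\qedhere
\]
\end{proof}

\subsection{Lifting a block with \texorpdfstring{$b$}{b}-bit coefficients}

\begin{theorem}[Short lifts with negligible excess]\label{thm:block}
Let $n$ be larger than an absolute constant. Let $L\le\sqrt n/5$ be a power of two, and let $b\ge n^{1/3}\lambda^{4/3}$ be an integer. Every $L$-block $w$ with $\|w\|_\infty<2^b$ has a lift of length $O(b)$ and excess at most $2^b/(2n)$.
\end{theorem}

\begin{proof}
Let $g=\lceil\lambda\sqrt b\,\rceil$. Since $n$ is large, we have $8\lambda\le g\le b/2$ and $g\ge8h(1)$. Expand the absolute value of each coefficient of $w$ in binary, and give its bits the sign of that coefficient. This writes
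\[
w=\sum_{i=1}^b2^{b-i}d_i ,
\]
where the $d_i$ are $L$-digits. We lift the parts $i\le g$ and $i>g$ separately.

\paragraph{The first $g$ digits:}
Let $s$ be the largest power of two that is at most $\min\{L,\,b/(6\lambda)\}$. Then $s$ divides $L$, and $L/s\le1+12\lambda L/b$. For $i\le g$ we have $b-i\ge b/2\ge3\lambda s$. By Lemmas~\ref{lem:below} and~\ref{lem:interleave}, the block $2^{b-i}d_i$ has a lift of length at most $2L/s$ and excess at most
\[
\frac Ls\cdot\frac{2^{b-i}s^2}{q}\le\frac{2^{b-i}L^2}{q}\le\frac{2^{b-i}}{8n^2}.
\]
Summing over $i\le g$, the total excess is at most $2^b/(4n)$, and the total length is
\begin{equation}\label{eq:top}
O\big(g+g\lambda\sqrt n/b\big).
\end{equation}

\paragraph{The remaining digits:}
We group these by depth. For each $i\in\{g,2g,4g,\ldots\}$ with $i<b$, let $t=\min\{i,b-i\}$ and
\[
v_i=\sum_{i<j\le i+t}2^{i+t-j}d_j .
\]
Then $\|v_i\|_\infty<2^t$, and the blocks $2^{b-i-t}v_i$ add up to $\sum_{j>g}2^{b-j}d_j$.

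Let $s_i$ be the largest power of two with $s_i\le L$ and $8h(s_i)\le i$. It exists because $g\ge8h(1)$. If $s_i<L$, then $i<8h(2s_i)=O(\sqrt{s_i}\,\lambda^{3/2})$. So in all cases
\[
L/s_i=O\big(1+\lambda^3\sqrt n/i^2\big).
\]
Apply Lemmas~\ref{lem:above} and~\ref{lem:interleave} to $v_i$, and multiply by $2^{b-i-t}$. We get a lift of $2^{b-i-t}v_i$ whose length is at most
\[
\frac L{s_i}\,\big(2t+4h(s_i)\big)=O\big(i+\lambda^3\sqrt n/i\big),
\]
and whose excess is at most
\[
2^{b-i-t}\cdot L\cdot2^{t+4h(s_i)}\le L\,2^{b-i/2}.
\]
Now sum over $i=g,2g,4g,\ldots$. As $2^{g/2}\ge(2n)^4$, the total excess is at most $2L\,2^{b-g/2}\le2^b/(4n)$. The total length is
\begin{equation}\label{eq:deep}
O\big(b+\lambda^3\sqrt n/g\big).
\end{equation}

\paragraph{The total:}
The sum of all these lifts is a lift of $w$ with excess at most $2^b/(2n)$. By \eqref{eq:top}, \eqref{eq:deep} and the choice of $g$, its length is $O(b+\lambda^2\sqrt{n/b})$. This is $O(b)$, because $b^{3/2}\ge\lambda^2\sqrt n$.
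\end{proof}

\section{Computing integer polynomials with few additions}\label{sec:main}

\begin{algorithm}[ht]
\caption{Writing a polynomial as a sum of few terms}\label{alg:sweep}
\begin{algorithmic}[1]
\Require $f\in\Z[x]$ with $\deg f\le n$ and $\|f\|_\infty\le2^\beta$
\State Let $b=\max\{\beta+2,\lceil n^{1/3}\lambda^{4/3}\rceil\}$ and $k=\lfloor\sqrt n\rfloor$.
\State Output the part of $f$ of degree less than $k$, as terms $\pm2^ax^c$ given by binary expansion.
\State Let $R=\sum_jR_jx^j$ be the rest of $f$.
\While{$n-k\ge25$}
\State Let $L$ be the largest power of two with $25L^2\le n-k$.
\State Let $S$ be the lift from Theorem~\ref{thm:block} of the $L$-block $w=\sum_{0\le j<L}R_{k+j}\,x^{L+j}$.
\State Output the terms of $x^{k-L}S$.
\State Replace $R$ by $R-x^{k-L}S$, and $k$ by $k+L$.
\EndWhile
\State Output $R$, as terms $\pm2^ax^c$ given by binary expansion.
\end{algorithmic}
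\end{algorithm}

\begin{theorem}[Main theorem]\label{thm:main}
Let $n\ge2$ and $\beta\ge0$ be integers. Every $f\in\Z[x]$ with $\deg f\le n$ and $\|f\|_\infty\le2^\beta$ is a sum of
\[
O\big(\beta\sqrt n+n^{5/6}\log^{4/3}n\big)
\]
terms of order $\sqrt n$. Consequently $f$ can be computed from $x$ and $1$, without division, using this many additions.
\end{theorem}

\begin{proof}
If $n$ is bounded by a constant, it suffices to write the coefficients in binary. So assume that $n$ is large enough for Theorem~\ref{thm:block}, and run Algorithm~\ref{alg:sweep}. We show that each of its steps is possible, that it outputs a representation of $f$, and that this representation is short.

\paragraph{The remainder stays small:}
We claim that after $m$ iterations of the loop, $R$ is an integer polynomial supported on the exponents $k,\ldots,n$, and
\[
\|R\|_\infty\le2^{b-2}+m\cdot\frac{2^b}{2n}.
\]
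This is clear for $m=0$. Each iteration increases $k$, and $k$ never exceeds $n$, so $m\le n$. The claim therefore implies $\|R\|_\infty<2^b$. Also $L\le\sqrt n/5$, so Theorem~\ref{thm:block} applies to $w$.

Since $L\le k$, the product $x^{k-L}S$ is a polynomial. Its degree is at most $k-L+25L^2\le n$. Because $S\equiv w\pmod{x^{2L}}$, it agrees with $R$ in all degrees less than $k+L$. Each of its other coefficients is bounded in absolute value by the excess of $S$, which is at most $2^b/(2n)$. This proves the claim for $m+1$.

\paragraph{The output represents $f$:}
Throughout the loop, $f$ equals $R$ plus the sum of the terms output so far. The last line outputs $R$ itself. Every term has order $\sqrt n$, since $4L\le\sqrt n$.

\paragraph{The number of additions:}
In each iteration $L>\sqrt{n-k}/10$, and so
\[
\sqrt{n-k}-\sqrt{n-k-L}\ge\frac{L}{2\sqrt{n-k}}>\frac1{20}.
\]
Hence there are at most $20\sqrt n$ iterations, and each outputs $O(b)$ terms. Outside the loop we expand at most $\sqrt n+25$ coefficients, each of at most $b$ bits. The total is $O(b\sqrt n)$ terms, which is the stated bound. The bound on the number of additions follows from Lemma~\ref{lem:terms}.
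\end{proof}

\end{document}
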